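\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\title{Reachability Preservers: A Short Proof of the Source-Restricted Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abboud and Bodwin proved that, in any $n$-node directed graph, reachability among demand pairs $P \subseteq S \times V$ can be preserved by a subgraph on $O(n+\sqrt{n|P||S|})$ edges. We give a short new proof. Each node designates an edge from the in-neighbor that is reached by the most sources, every source uses these edges whenever it can, and a telescoping sum counts the exceptions.

The proof gives the explicit bound $2n+\sqrt{n|P||S|}$, in which neither constant can be lowered. It is also a deterministic algorithm, whose paths can be fixed before the demand pairs are known.
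\end{abstract}

\section{Introduction}

Suppose that an $n$-node directed graph has $n^{1/4}$ source nodes, and we must keep $n^{3/4}$ connections, each from a source to some other node. Growing a separate tree from each source may cost about $n^{5/4}$ edges. Yet $O(n)$ edges are always enough, so the sources must be able to share most of their edges. How should they agree on which ones? In this paper we show that a local rule suffices: \emph{enter each node from its most widely reached in-neighbor, if you can}.

The object being built is the following.

\begin{definition}[Reachability Preservers \cite{AB}]
Let $G=(V,E)$ be a directed graph and $P \subseteq V \times V$ a set of demand pairs. A \emph{reachability preserver} of $G,P$ is a subgraph that contains an $s \leadsto t$ path for each $(s,t) \in P$ that has one in $G$.
\end{definition}

\subsection{Reachability Preserver Upper Bounds}

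We reprove the main theorem of Abboud and Bodwin \cite{AB}, with explicit constants.

\begin{theorem}[Sparse Reachability Preservers]\label{thm:main}
Every $n$-node directed graph $G=(V,E)$, with sources $S \subseteq V$ and demand pairs $P \subseteq S \times V$, has a reachability preserver $H$ with
$$|E(H)| \le 2n+\sqrt{n|P||S|}.$$
\end{theorem}

We know of two earlier routes to the asymptotic bound. Both begin with the folklore reduction to acyclic graphs, which we also use.
\begin{itemize}
\item Abboud and Bodwin \cite{AB} take a preserver of minimum size, so that each edge is required by some demand pair. They define collisions between demand pairs, and limit them by splicing three paths together to contradict a requirement. They then count edges on each side of a degree threshold and optimize the threshold. Goranci, Henzinger, and Peng \cite{GHP} give a version of the splicing argument in the language of branching events.

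\item Bodwin and Le \cite{BL} add paths one at a time, preferring edges that were added earlier. They record the new edges in an auxiliary ordered path system and show that it avoids certain \emph{bridges} \cite{BHT}. If the system were too large, averaging and the pigeonhole principle would produce such a bridge.
\end{itemize}
Both routes analyze how several paths can intersect, and rule out a forbidden configuration. Our proof has no such step, and it needs no minimum preserver, auxiliary path system, or threshold. It labels each node with the number of sources that reach it. An inequality about a single edge (Claim~\ref{clm:edge}) then follows directly from the rule above, and we sum it along the paths.

Since the rule does not look at $P$, the same proof gives more.

\begin{theorem}[Fast and Non-Adaptive Construction]\label{thm:alg}
For nonempty $S$, a preserver as in Theorem~\ref{thm:main} can be computed deterministically in $O(|S|(n+|E|))$ time. Moreover, knowing only $G$ and $S$, one can fix a path for each reachable pair in $S \times V$ so that, for every $P \subseteq S \times V$, the paths of the pairs in $P$ together use at most $2n+\sqrt{n|P||S|}$ edges.
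\end{theorem}

For comparison, the algorithm of \cite{AB} is randomized and takes $O(|E||S|\log n)$ time. It also matches the true worst-case size up to a constant factor, whatever that size is, and we make no such claim for ours. Bodwin and Le \cite{BL} obtain paths that depend on $G$, on $S$, and on either $|P|$ or the arrival index of the pair, and they ask for fully non-adaptive constructions. Theorem~\ref{thm:alg} removes the dependence on $|P|$ or the index in the source-restricted setting, although the paths still depend on $S$.

\subsection{Related Work}

Several ingredients of our proof have precedents. Building a path backwards through nodes that its source can reach is the \emph{backwards-growth} procedure of \cite{BL}. We replace its preference for previously used edges by a fixed preference for one edge per node. Bounding the number of edges through a sum of squared in-degrees goes back to the branching events of Coppersmith and Elkin \cite{CE}. Our choice of in-neighbor is analogous to the choice of a heavy child in the tree decomposition of Sleator and Tarjan \cite{ST}. Finally, the collision argument of \cite{AB} also bounds by $|S|$ the number of extra edges entering a demand path. What is new here, to our knowledge, is the selection rule and the potential function that make such a bound a telescoping sum.

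\section{Reachability Preserver Upper Bounds}

\subsection{Proof of Theorem \ref{thm:main}}

Discard the demand pairs that have no path in $G$. We first let $G$ be acyclic, and prove the bound $n+\sqrt{n|P||S|}$.

\paragraph{Choosing the paths.}
Let $r(v)$ be the number of sources that reach $v$, where every node reaches itself. For each node $v$ with an incoming edge, fix an in-neighbor $v^*$ that maximizes $r$, and call $(v^*,v)$ a \emph{default edge}.

Each source $s$ \emph{selects} one edge entering each node $v \ne s$ that it reaches. If $s$ reaches $v^*$, it selects the default edge. Otherwise, it selects any edge $(u,v)$ such that $s$ reaches $u$; the last edge of an $s \leadsto v$ path is one such edge.

For $(s,t) \in P$, start at $t$ and follow the edges selected by $s$ backwards. This walk stays among the nodes that $s$ reaches, and it cannot repeat a node because $G$ is acyclic. It therefore ends at $s$, and traces out an $s \leadsto t$ path $\pi(s,t)$. Let $H$ be the union of these paths.

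\paragraph{Counting the edges.}
There are at most $n$ default edges. Let $x(v)$ be the number of non-default edges of $H$ that enter $v$.

\begin{claim}\label{clm:edge}
Every edge $(u,v)$ of $G$ satisfies $x(v) \le r(v)-r(u)$.
\end{claim}
\begin{proof}
A source that reaches $v^*$ also reaches $v$, so exactly $r(v)-r(v^*)$ sources reach $v$ but not $v^*$. Only these sources can select a non-default edge into $v$, and each selects at most one. Hence $x(v) \le r(v)-r(v^*) \le r(v)-r(u)$.
\end{proof}

Every edge of $H$ lies on some path $\pi(s,t)$, and along this path the bounds of Claim~\ref{clm:edge} telescope:
$$
\sum_{v} x(v)^2
\;=\; \sum_{\substack{(u,v) \in E(H)\\ \text{non-default}}} x(v)
\;\le\; \sum_{(s,t) \in P}\ \sum_{(u,v) \in \pi(s,t)} x(v)
\;\le\; \sum_{(s,t) \in P} \bigl(r(t)-r(s)\bigr)
\;\le\; |P||S|.
$$
By the Cauchy--Schwarz inequality,
$$|E(H)| \;\le\; n+\sum_v x(v) \;\le\; n+\sqrt{n|P||S|}.$$

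\paragraph{Graphs with cycles.}
Now let $G$ be arbitrary, with $k$ strongly connected components. In each component, keep a spanning in-tree and a spanning out-tree with a common root. These trees keep the components strongly connected, using at most $2(n-k)$ edges in total. Contract the components, deleting loops and merging parallel edges. The result is an acyclic instance with $k$ nodes, at most $|S|$ sources, and at most $|P|$ demand pairs. Build its preserver as above, and replace each edge of that preserver by a fixed edge of $G$ between the corresponding components. Together with the trees, this is a reachability preserver of $G,P$, and its size is at most
$$2(n-k)+k+\sqrt{k|P||S|} \;\le\; 2n+\sqrt{n|P||S|}.$$
This proves Theorem~\ref{thm:main}. \qed

\subsection{Constructing Reachability Preservers}

We prove Theorem~\ref{thm:alg} by inspecting the construction.

\paragraph{Running time.}
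The components, their trees, and the contracted graph can be found in $O(n+|E|)$ time \cite{Tarjan}. In the contracted graph, one search per source determines which nodes it reaches, and hence determines $r$. One scan of the edges finds the default edges, and one more scan per source finds its selected edges. Finally, for each source $s$, we walk backwards from each of its at most $n$ targets, stopping at $s$ or at a node already visited for $s$. This takes $O(n)$ time per source. The total is $O(|S|(n+|E|))$.

\paragraph{Non-adaptivity.}
In an acyclic graph, the selected edges, and hence the paths $\pi(s,t)$, are chosen from $G$ and $S$ alone. In a general graph, take the chosen path from the component of $s$ to the component of $t$. The fixed edges of $G$ that represent it, together with the trees, contain an $s \leadsto t$ path, and we fix one such path. This choice is again independent of $P$. For every $P$, the fixed paths of its pairs lie in the preserver of Theorem~\ref{thm:main}. \qed

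\section{Reachability Preserver Lower Bounds}

Two simple examples show that the constants in Theorem~\ref{thm:main} are best possible. Suppose that $a,b$ are constants for which $an+b\sqrt{n|P||S|}$ edges always suffice.
\begin{itemize}
\item Take an $n$-node path with edges in both directions, and demand that each of its two ends reach the other. All $2(n-1)$ edges are needed, and $|P|=|S|=2$. Letting $n \to \infty$ gives $a \ge 2$.

\item Take $q$ sources and $q^2$ other nodes, with an edge and a demand pair from each source to each of those nodes. All $q^3$ edges are needed, while $n=q^2+q$ and $\sqrt{n|P||S|}=q^3\sqrt{1+1/q}$. Letting $q \to \infty$ gives $b \ge 1$.
\end{itemize}
These examples concern only the constants. They do not show that Theorem~\ref{thm:main} is tight for every choice of $n$, $|P|$, and $|S|$; see \cite{AB} for lower bounds in other ranges.

\end{document}
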